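\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Proof of logarithmic entanglement spreading in two disordered spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nanduri, Kim and Huse found numerically that the entanglement entropy of a many-body localized chain grows as $\xi s_\infty\log t$, where $\xi$ is a localization length and $s_\infty$ is the final entropy per spin. For microscopic models, rigorous results on this growth have been upper bounds. We prove the law from both sides in two nearest-neighbor models with random fields and arbitrarily weakly random bonds, with a prefactor that becomes exact at strong disorder. For an XX chain coupled to Ising spins, the proof covers all large times and lengths, including saturation. For the XXZ chain with weak interaction $J_z$, it covers arbitrarily long chains and times up to any prescribed power of $1/J_z$. Nothing is assumed about local integrals of motion or level statistics.
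\end{abstract}

\maketitle

\section{Introduction}

In an Anderson insulator, the entanglement produced by a quench stays bounded~\cite{anss}. Simulations showed that interactions make it grow logarithmically in time~\cite{zpp,bpm}, and this growth has become a standard signature of many-body localization. It is attributed to dephasing between localized conserved pseudospins, or l-bits~\cite{spa,va,ho}. The dephasing argument predicts
\begin{equation}\label{law}
S(t)\sim \xi s_\infty\ln t .
\end{equation}
Nanduri, Kim and Huse~\cite{nkh} tested both factors on random-field XXZ chains of up to 14 spins. They found proportionality, with a constant that drifts with system size.

The rigorous theory of this growth is one-sided. Kim, Chandran and Abanin derived $S(t)\le C\ln t$ from the existence of l-bits~\cite{kca}. Borgnia {\it et al.}~\cite{borgnia}, building on Ref.~\cite{imbrie}, obtain this upper bound unconditionally for an Ising chain with weak links, and under a level-spacing assumption for the XXZ chain with random fields and bonds. Elgart and Klein prove a logarithmic light cone at low energy~\cite{ek}. In the other direction, Huang showed that nondegenerate gaps imply a volume law at long times, with no growth rate~\cite{huang}. \v{Z}nidari\v{c} computed the purity in a model whose l-bit couplings are postulated~\cite{znidaric}. Logarithmic growth has also been found, without proof, for free fermions coupled to conserved spins~\cite{hart}.

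In this paper we prove upper and lower bounds of the form (\ref{law}), starting from the Hamiltonian. Their constants agree in the limit of strong disorder. To our knowledge, a logarithmic lower bound had not been proved, with any constant, for a localized interacting chain with finite-range couplings.

\section{Phenomenology}

We first recall the heuristic argument, to show what has to be proved. Let $\mathcal E(\nu,\zeta)$ be the energy when the l-bits to the left and right of a cut have values $\nu$ and $\zeta$. Entanglement is generated by the mixed differences
\begin{equation}\label{D}
D=\mathcal E(\nu,\zeta)-\mathcal E(\nu',\zeta)-\mathcal E(\nu,\zeta')+\mathcal E(\nu',\zeta').
\end{equation}
Suppose $\nu,\nu'$ first differ at distance $a$ from the cut, and $\zeta,\zeta'$ at distance $b$. One expects $|D|\sim e^{-(a+b)/\xi}$. At time $t$, only quadruples with $a+b>\xi\ln t$ are still in phase. If each l-bit carries $s$ bits of entropy, their weight is about $2^{-s\xi\ln t}$, which suggests Eq.~(\ref{law}).

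Localization bounds $|D|$ from above. A lower bound on $S$ requires that $D$ not be accidentally small. There are exponentially many $D$'s, and they are all functions of a few microscopic couplings. We control them by using the energies and tail weights of the localized orbitals as coordinates on the space of disorder realizations.

\section{The Model and Method}

\subsection{The Model}

The sites are $i=1-\ell,\dots,\ell$, with open ends and the cut between $0$ and $1$. Sites $a$ and $1-a$ have {\it depth} $a\ge1$. Let
\begin{align}
H_0&=\tfrac12\sum_i\left[J_i(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1})+h_i\sigma_i^z\right],\nonumber\\
H_{\rm comb}&=H_0+J_z\sum_i u_i\sigma^z_i\mu^z_i,\qquad
H_{\rm XXZ}=H_0+J_z\sum_i u_i\sigma^z_i\sigma^z_{i+1}.
\end{align}
All couplings are independent. The $h_i$ are uniform on $[-\eta,\eta]$. The $J_i$ and $u_i$ are uniform on $[1,1+w]$, for any fixed $w\in(0,1]$, and $0<J_z\le1$. At $w=0$, $H_{\rm XXZ}$ would be the model of Ref.~\cite{nkh}. In the comb, each site carries a second, static spin $\mu_i$. It is a disordered Falicov--Kimball chain~\cite{fk}.

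The initial state is any product state, independent of the disorder, in which every spin has $z$ polarization $\pm v$. These are the states of Ref.~\cite{nkh}, but we do not need to average over them. $S(t)$ is the von Neumann entropy across the cut, in bits, and $\E$ is the disorder average. We set
\begin{equation}
\xi=\frac1{2\ln\eta},\qquad s=-\sum_\pm\frac{1\pm v}2\log_2\frac{1\pm v}2 .
\end{equation}

\subsection{Method}

We will reduce the system to a {\it box}, the sites of depth at most $N$. We fix a small $\theta>0$, then take $\eta$ large, and then $N$ large. Our small parameter is
\begin{equation}
\delta=\eta^{-\theta N}.
\end{equation}
It beats any factor $(C\ln\eta)^{CN}$, so we can afford union bounds over all spin configurations of the box.

Constants $C,c$ depend only on $w$ and, for the XXZ chain, on the exponent $p$ of Theorem~\ref{t2}. The symbol $\theta'$ denotes any quantity that tends to zero with $\theta$, uniformly in $\eta,N,v$. An event is {\it likely} if its probability is $1-o(1)$ as $N\to\infty$. By Fannes' inequality~\cite{nc}, an $o(1)$ change in a state of the box changes its entropies by $o(N)$.

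The Jordan--Wigner transformation, started from either end, maps $H_0$ to free fermions $c_i$. The one-body matrix $T$ is tridiagonal, with hoppings $J_i$ and diagonal $V_i=h_i$. The same holds for the comb at fixed $\mu^z=\mu$, with $V_i=h_i+2J_zu_i\mu_i$, up to fields on the static spins that do not affect $S$. In both cases $\|T\|\le\eta+8$. We write $e_i$ for the site vectors and $\Gamma(U)$ for the second quantization of a one-body operator $U$.

Restrict $T$ to an interval, let $\varphi_k$ be its eigenvectors, and put $Q(i,j)=\sum_k|\varphi_k(i)\varphi_k(j)|$. This bounds the propagator at all times. The next lemma is the fractional-moment argument~\cite{am}, with the rate made explicit.

\begin{lemma}\label{loc}
$\E Q(i,j)\le2\kappa^{|i-j|}$, where $\kappa=2e\ln\eta/\eta$. It is likely that, for all subintervals of the box and all $\mu$,
\begin{equation}\label{Q}
Q(i,j)\le\delta^{-1}\eta^{-|i-j|}.
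\end{equation}
\end{lemma}

\begin{proof}
Put $q=1-1/\ln\eta$ and $Q_q(i,j)=\sum_k|\varphi_k(i)|^{2-q}|\varphi_k(j)|^q$. Then $Q(i,j)^2\le Q_q(i,j)Q_q(j,i)$. For $j>i$, an eigenvector of energy $E$ has
\[
\left|\frac{\varphi(j)}{\varphi(i)}\right|=\prod_{m=i+1}^j\frac{J_{m-1}}{|F_m(E)|},\qquad F_m=V_m-E-\frac{J_m^2}{F_{m+1}},
\]
where $1/F=0$ beyond the end of the interval. The right side does not involve $h_i$. The $k$th eigenvalue has $h_i$-derivative $\varphi_k(i)^2$, and almost every $E$ is an eigenvalue for at most one $h_i$. So the average of $Q_q(i,j)$ over $h_i$ is at most $(2\eta)^{-1}\int_{|E|\le\eta+8}\prod_m(2/|F_m|)^q\,dE$.

Now average over $h_{i+1},\dots,h_j$, in that order. Each gives a factor at most $2\eta^{-q}/(1-q)=\kappa$. The case $j<i$ is symmetric. Markov's inequality and a union bound give (\ref{Q}).
\end{proof}

Call the sites $2,\dots,N$ the right {\it bath}. Its modes $\varphi_l$ have energies $\lambda_l$ and couple to site 1 with amplitudes $\sqrt{r_l}=J_1\varphi_l(2)>0$. The left bath, attached to site 0, is the mirror image. Iterating the eigenvalue equation gives
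\begin{equation}\label{transfer}
|\varphi_l(j)|\le(3\eta)^{j-2}\sqrt{r_l}.
\end{equation}

\begin{lemma}\label{slab}
Use $(\lambda_l,\ln r_l)$ as coordinates for one or both baths. Consider at most $C^N$ events. Suppose that each of them, for fixed values of all other variables, confines one bath coordinate, or one coupling independent of these baths, to a set of length at most $C^N\delta$. Then it is likely that none occurs.
\end{lemma}

\begin{proof}
A symmetric tridiagonal matrix with diagonal $a$ and positive off-diagonal $b$ is determined by its ordered eigenvalues $\lambda$ and the first components $q_l>0$ of its eigenvectors. Moreover $da\,db=(\prod b_i/\prod q_l)\,d\lambda\,dq$, where $dq$ is surface measure on the unit sphere~\cite{de}. Taking $J_1$ as a radial coordinate, we get
\[
\prod_{i=2}^NdV_i\prod_{i=1}^{N-1}d\ln J_i=2^{-M}\prod_{l}d\lambda_l\,d\ln r_l,\qquad M=N-1 .
\]
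With the modes listed in random order, the new coordinates therefore have density at most $(C/\eta)^M/M!$. Each $\lambda_l$ lies in an interval of length $2\eta+16$. By (\ref{transfer}), each $\ln r_l$ lies in one of length $3N\ln\eta$. Each event thus has probability at most $(C\ln\eta)^{2N}\delta$.
\end{proof}

Call a bath mode {\it weak} if $r_l\le\delta^{40}$. Lemma~\ref{slab} has two consequences. First, take up to $C^N$ coefficient vectors $(\beta_l)$ that do not depend on the values of the weak $r_l$ of a given bath. It is likely that, for each of them,
\begin{equation}\label{linear}
\Big|\sum_{l\ \rm weak}\tau_lr_l\beta_l\Big|\ge\delta\max_{l\ \rm weak}|\tau_lr_l\beta_l|
\quad\text{for all }\tau_l\in\{0,\pm1\}.
\end{equation}
Indeed, a violation with the maximum at $l$ confines $\ln r_l$ to an interval of length $3\delta$. Second, we may treat the whole box, or one half of it, as a bath attached by a fictitious bond. Its one-body energies $E_k$ then likely satisfy
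\begin{equation}\label{gap}
\Big|\sum_k\tau_kE_k\Big|\ge\delta\quad\text{for all nonzero }\tau\text{ with }\tau_k\in\{0,\pm1\}.
\end{equation}

We next compare $S$ with the entropy $S_N$ of the isolated box.

\begin{lemma}\label{trunc}
Let $c_1(t')$ evolve with the right half of the box alone. Suppose its anticommutators with $c_N$ and $c_N^\dagger$ have norm at most $\vartheta$ for $t'\le t$, and that the same holds on the left. If $16^{3N}t^2\vartheta\to0$, then $S(t)-S_N(t)\to0$, uniformly in $\ell\ge N$. In all cases $S(t)\le Ct$.
\end{lemma}

\begin{proof}
Let $\|X\|_\pi$ be the infimum of $\sum\|X_L\|\|X_R\|$ over decompositions $X=\sum X_L\otimes X_R$. This norm is submultiplicative, and it bounds the sum of the Schmidt coefficients of $X\Psi(0)$.

Write $H=H_L+H_R+B$, where $B$ is the central bond. Then $S$ is the entanglement of $W\Psi(0)$, where $W=e^{it(H_L+H_R)}e^{-itH}$ is generated by the interaction-picture bond $B(t')$. Since $\|W\|_\pi\le e^{Ct}$, the R\'enyi-$\frac12$ entropy is at most $Ct$, and so is $S$.

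Define $W_N$ and $B_N(t')$ in the same way for the box. On the right half we may take $\sigma_1^-=c_1$. Its evolution in the box has a commutator of norm at most $C\vartheta$ with the bond leaving the box. Duhamel's formula on each half gives $\|B(t')-B_N(t')\|_\pi\le Ct\vartheta$. Also $\|W_N\|_\pi\le16^N$, by expanding in matrix units on one side. The generator of $W_N^\dagger W$ is $W_N^\dagger(B-B_N)W_N$, so
\[
\|W-W_N\|_\pi\le16^N\big[\exp(C16^{2N}t^2\vartheta)-1\big]\to0 .
\]
The $\ell^1$ distance between the singular values of two matrices is at most their trace-norm distance~\cite{bhatia}. Since $y^2\log y^2$ is Lipschitz on $[0,1]$, the claim follows.
\end{proof}

Finally, in the box we may average over the {\it window} $[t,(1+N^{-2})t]$. Replacing $t$ by $\gamma t$ is the same as multiplying all $O(N)$ couplings by $\gamma$. For $1\le\gamma\le1+N^{-2}$, this changes their joint law by $O(1/N)$ in total variation. The law of $S_N$ is therefore constant over the window to that accuracy.

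\section{Results}

\subsection{Generic picture}

\begin{theorem}[Comb]\label{t1}
For every $\epsilon>0$ there is $\eta_0(\epsilon,w)$ with the following property. For $\eta\ge\eta_0$ and $0<J_z\le1$, there is $n_0$ such that
\[
\E\,|S(t)-2sn|\le\epsilon n\qquad\text{whenever}\qquad n=\min(\xi\ln t,\ell)\ge n_0 .
\]
\end{theorem}

\begin{theorem}[XXZ chain]\label{t2}
For every $\epsilon>0$ and integer $p\ge2$ there is $\eta_0(\epsilon,p,w)$ with the following property. Let $\eta\ge\eta_0$, let $J_z$ be sufficiently small, and let $\ell\ge\ln(1/J_z)$. For each $t\in[J_z^{-1},J_z^{-p}]$, with probability at least $1-\epsilon$,
\[
|S(t)-s\,\xi\ln(J_zt)|\le\epsilon\,\xi\ln(1/J_z).
\]
\end{theorem}

All thresholds are independent of $\ell$, $t$ and the initial state. For $v<1$ and $\epsilon<s$, Theorem~\ref{t1} gives unbounded logarithmic growth at fixed couplings in the thermodynamic limit. The factor 2 counts the spins per site.

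In a finite comb the entropy saturates near $2\ell s$. Thus $s$ is the $s_\infty$ of Eq.~(\ref{law}), up to $\epsilon$. Saturation occurs when $\xi\ln t$ reaches {\it half} the length of the system, whatever the value of $v<1$.

\subsection{Initial configuration and entropy per spin}

We label the modes of each half by depth. Label 1 is the site next to the cut. A bath mode with $\varphi(j)^2>2/3$ gets the label $j$, and is called {\it marked} if also $j>25\theta N$. The remaining labels are assigned arbitrarily. By (\ref{Q}) and (\ref{transfer}), a marked mode satisfies
\begin{equation}\label{marked}
\delta\,\eta^{-2j}\le r_j\le6\,Q(2,j)^2\le\delta^{40},
\end{equation}
so it is weak.

Put $q_j=\sum_{i\ne j}Q(i,j)$ in the bath. Then $\max_l\varphi_l(j)^2\ge\sum_l\varphi_l(j)^4\ge1-q_j$. Hence
\[
Y=\sum_j[1-\varphi_j(j)^2]\le3\sum_jq_j,\qquad \E Y\le C\kappa N .
\]
We work on the event $Y\le\sqrt\kappa N$, which has probability at least $1-\theta$ for large $\eta$. On it, at most $26\theta N$ labels of the half are unmarked.

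\begin{lemma}\label{typ}
The initial state of the $\sigma$ spins of one half is within $o(1)$ of a vector $\alpha$, of norm at most 1, such that for every $0\le b\le N$:

(a) each assignment of occupations to the marked labels $\le b$ has weight at most $2^{-sb+\theta'N}$ in $\alpha$;

(b) up to an error $o(1)$, $\alpha$ is supported on $2^{sb+\theta'N}$ such assignments.
\end{lemma}

\begin{proof}
Call a configuration $z$ of site occupations typical if, for every $b$, its first $b$ entries have probability between $2^{-sb-\theta N}$ and $2^{-sb+\theta N}$. By Kolmogorov's maximal inequality, the atypical $z$ have weight $O(1/\theta^2N)$. Let $\alpha$ be the projection onto typical $z$.

Measure the mode occupations in the state $|z\rangle$. Particle number is conserved, so the outcome differs from $z$ in $2X$ places, where $X$ counts occupied modes $j$ with $z_j=0$. Each such mode is occupied with probability at most $1-\varphi_j(j)^2$. By Wick's theorem, joint occupation probabilities are principal minors of a positive matrix. Hadamard's inequality then gives $\Pr(X\ge k)\le Y^k/k!$, so
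\[
\Pr(X\ge\theta N)\le(e\sqrt\kappa/\theta)^{\theta N}\le16^{-N}.
\]
Since $\sum_z|\alpha_z|\le2^{N/2}$, changes in $2\theta N$ or more places contribute at most $2^{-3N/2}$ in norm.

A given assignment lies within $2\theta N$ changes of at most $2^{\theta'N}$ prefixes $z_1\dots z_b$, and each has weight at most $2^{-sb+\theta N}$ in $\alpha$. This proves (a). There are at most $2^{sb+\theta N}$ typical prefixes, each with $2^{\theta'N}$ nearby assignments. This proves (b).
\end{proof}

We now make the argument of Sec.~II precise. As in Ref.~\cite{znidaric}, we use the purity. Let $\nu,\zeta$ be strings on the marked labels of the two halves. A {\it dephasing term} is a vector with amplitudes
\[
K_{\nu\zeta}(t)=\alpha(\nu)\beta(\zeta)e^{-it\mathcal E(\nu,\zeta)},
\]
tensored with a fixed left-right product vector, of norm at most 1, on any remaining degrees of freedom. Here $\alpha,\beta$ have norm at most 1 and obey (a). We also require, for some energy scale $g$,
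\begin{equation}\label{nonres}
|D|\ge g\,\delta^{C}\eta^{-2(a+b)}
\end{equation}
whenever $\nu,\nu'$ first differ at depth $a$ and $\zeta,\zeta'$ at depth $b$.

\begin{lemma}\label{deph}
Suppose that, throughout the window, a state of the box is within $o(1)$ of a sum of $2^{\theta'N}$ dephasing terms. Put $n=\min(\xi\ln(gt),N)$. Then its entanglement is at least $sn-\theta'N$ on all but a fraction $o(1)$ of the window.
\end{lemma}

\begin{proof}
For one term,
\[
{\rm Tr}(KK^\dagger)^2=\sum_{\nu\nu'\zeta\zeta'}|\alpha(\nu)\alpha(\nu')\beta(\zeta)\beta(\zeta')|^2e^{-itD}.
\]
Let $n'=\lfloor n-(C+2)\theta N/2\rfloor$, which we may assume positive. If $a+b\le n'$, then $t|D|\ge\delta^{-2}$. The window average of the phase is then at most $2N^2\delta^2\le2^{-N}$ in modulus.

The other quadruples are of two kinds. Either $\nu,\nu'$ agree through depth $n'$, or they first differ at some $a\le n'$ and $\zeta,\zeta'$ agree through depth $n'-a$. By (a), their total weight is at most $2^{-sn+\theta'N}$.

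The triangle inequality for the Schatten 4-norm gives a bound of the same form on the averaged purity of the whole sum. Now apply Markov's inequality in time, the bound $S\ge-\log_2{\rm Tr}\rho^2$, and Fannes' inequality.
\end{proof}

\subsection{Localization length}

Here we establish (\ref{nonres}), which is where $\xi=1/(2\ln\eta)$ enters. Delete the weak modes from $T$, and call the result $T_c$, with resolvent $G(E)=(T_c-E)^{-1}$. For the XXZ chain we delete those of both baths. For the comb we fix the right static spins and delete only right modes.

By Lemma~\ref{slab}, it is likely that each deleted $\lambda_l$ is at least $\delta$ away from the spectrum of $T_c$ and from all other energies of both baths. In the comb this holds for all values of the left static spins. On the sites $0,1$,
\begin{equation}\label{G}
G=\frac1{f_0f_1-J_0^2}\begin{pmatrix}f_1&-J_0\\-J_0&f_0\end{pmatrix},\qquad
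f_i(E)=V_i-E-\sum_j\frac{r_j}{\lambda_j-E}.
\end{equation}
The sum is over the retained modes attached to site $i$. Since $\sum_jr_j\le4$, we have $|f_i(\lambda_l)|\le5/\delta$.

\begin{lemma}\label{weak}
For each deleted mode $l$, attached to site $i$, $T$ has an eigenvalue and a normalized eigenvector
\[
E_l=\lambda_l+O(\delta^{39}),\qquad\psi_l=\varphi_l-\sqrt{r_l}\,\big[G(\lambda_l)e_i+O(\delta^{17})\big].
\]
In particular, $\|\psi_l-\varphi_l\|=O(\delta^{19})$.
\end{lemma}

\begin{proof}
Let $\tilde T$ be $T$ with only mode $l$ deleted. It differs by at most $\delta^{19}$ from the direct sum of $T_c$ and the other deleted energies. So $\|(\tilde T-E)^{-1}\|\le2/\delta$ for $|E-\lambda_l|\le\delta^{19}$. By continuity, the equation $E=\lambda_l-r_l\langle e_i,(\tilde T-E)^{-1}e_i\rangle$ has a root within $2\delta^{39}$ of $\lambda_l$. The eigenvector is $\varphi_l-\sqrt{r_l}(\tilde T-E)^{-1}e_i$. The resolvent identity gives the stated form, and normalization is absorbed in the error.
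\end{proof}

\begin{lemma}\label{combD}
In the comb, fix the right static spins and let $\mu$ denote the left ones. It is likely that $\mathcal E(\mu,\zeta)=\sum_{l\ \rm marked}\zeta_lE_l(\mu)$ satisfies (\ref{nonres}) with $g=1$.
\end{lemma}

\begin{proof}
Index the left half by depth, and define $F_j(E)$ on it as in Lemma~\ref{loc}. Thus $F_1=f_0$, and $1/F_j$ is a diagonal resolvent entry of the segment of depths $\ge j$. By Lemma~\ref{slab}, it is likely that every weak $\lambda_l$ is at least $\delta$ away from the spectra of all these segments. Within $O(\delta^{39})$ of $\lambda_l$, we then have $|F_j|\ge\delta/2$ and $|\partial_EF_j|\le C\delta^{-2}$.

Let $\mu,\mu'$ first differ at depth $a$, and let primes refer to $\mu'$. The difference $F_a-F_a'$ equals $\pm4J_z$ times the coupling $u$ at depth $a$, plus terms independent of that coupling. So $|F_a-F_a'|\ge\delta$ at $\lambda_l$ is likely, for all $\mu,\mu',l$. The recursion gives
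\[
F_1-F_1'=(F_a-F_a')\prod_{j=2}^a\frac{J_{1-j}^2}{F_jF_j'} .
\]
Let $P_j$ be the determinant of $T-E$ on depths $\ge j$, so that $\prod_{j=2}^aF_j=P_2/P_{a+1}$. The three-term recursion for $P_j$ gives $|P_2|\le(3\eta)^{a-1}\max(|P_{a+1}|,|P_{a+2}|)$. Since $|P_{a+2}/P_{a+1}|\le1/\delta$ at $\lambda_l$,
\[
|F_1-F_1'|(\lambda_l)\ge\delta^4\eta^{-2a}.
\]
Moving from $\lambda_l$ to $E_l$ changes each factor in the product formula by a relative amount $O(\delta^{36})$.

The matrices $T$ and $T'$ agree on sites $i\ge1$, and $J_0\psi_l(1)=-F_1(E_l)\psi_l(0)$. Green's identity therefore reads
\[
(E_l-E_l')\sum_{i\ge1}\psi_l(i)\psi_l'(i)=\psi_l(0)\psi_l'(0)\,[F_1(E_l)-F_1'(E_l')].
\]
The sum on the left is $1+O(\delta^{19})$. Replacing $F_1'(E_l')$ by $F_1'(E_l)$ changes the right side by $O(\delta^{36})|E_l-E_l'|$. By (\ref{G}), $|G_{01}(\lambda_l)|\ge c\delta^2$. Lemma~\ref{weak} now gives
\[
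E_l-E_l'=r_l\beta_l\,[1+O(\delta^{15})],\qquad
\beta_l=\big[G_{01}G_{01}'(F_1-F_1')\big](\lambda_l),\qquad|\beta_l|\ge\delta^9\eta^{-2a}.
\]
The $\beta_l$ do not involve the weak $r$'s, so (\ref{linear}) applies to $D=\sum_l(\zeta_l-\zeta'_l)(E_l-E_l')$. Together with (\ref{marked}), it gives $|D|\ge\frac12\delta\,r_b|\beta_b|\ge\delta^{12}\eta^{-2(a+b)}$.
\end{proof}

For the XXZ chain we must first construct $\mathcal E$. Set
\begin{equation}\label{choice}
P=4p,\qquad R=\left\lceil\frac{4p\ln(1/J_z)}{\ln\eta}\right\rceil,\qquad N=(2P+4)R .
\end{equation}
Then $N\to\infty$ as $J_z\to0$, with $N\le C\xi\ln(1/J_z)\le\ell$. Also $\delta^{-1}\le J_z^{-C\theta}$. We choose $\theta$ so small that $J_z\delta^{-C}\to0$ for each of the finitely many constants $C$ below.

Perturbation theory around the Anderson orbitals is a familiar tool~\cite{spa,rms,jsm}. What we need from it is the precise spatial decay at every order. Let $d_k$ annihilate the $k$th eigenmode of $T$, and let its center $x_k$ be a site of largest amplitude. The diameter of a monomial in the $d_k,d_k^\dagger$ is the largest distance between its centers.

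\begin{lemma}\label{nf}
Write $H_{\rm XXZ}=H_0+J_z\mathcal V$ on the box, or on one of its halves. It is likely that there is an anti-Hermitian $A=\sum_{q=1}^PJ_z^qA_q$ with
\[
e^AH_{\rm XXZ}e^{-A}=\mathcal E+O(J_z^{P+1}\delta^{-C}),\qquad\mathcal E=H_0+\sum_{q=1}^PJ_z^q\mathcal E_q .
\]
The $\mathcal E_q$ are polynomials in the $d_k^\dagger d_k$, and $\mathcal E_1$ is the diagonal part of $\mathcal V$. For every $r\ge0$, the absolute coefficients of the monomials of diameter $\ge r$ sum to at most $\delta^{-C}\eta^{-r}$ in $A_q$, and to at most $\delta^{-C}\eta^{-2r}$ in $\mathcal E_q$.
\end{lemma}

\begin{proof}
Assign a cost to an even normal-ordered monomial $m$ by summing over bonds. A bond costs 0 if all centers of $m$ lie on one side of it. Otherwise it costs 1 if each side holds an odd number of operators, and 2 if each holds an even number. The cost is at least the diameter, and is twice the diameter for diagonal $m$. For $X=\sum X_mm$, put
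\[
\|X\|_*=\sum_m|X_m|\,\eta^{{\rm cost}(m)}.
\]
By (\ref{Q}), the $k$th eigenmode has amplitude at most $\delta^{-2}\eta^{-|i-x_k|}$ at site $i$. For any $i$, the cost of $m$ is at most the sum of $|i-x_k|$ over its operators. Hence $\|\mathcal V\|_*\le\delta^{-9}$.

Two even monomials commute unless they share a mode. So if a monomial in $[m,m']$ straddles a bond, then $m$ or $m'$ does. The parities on each side add. An odd result therefore needs one odd factor. An even result needs two odd factors, or a straddling even one. In every case the cost is subadditive, and $\|[X,X']\|_*\le C\|X\|_*\|X'\|_*$ for operators of bounded degree.

At order $q$ we must solve $[A_q,H_0]+X_q=\mathcal E_q$. Here $X_1=\mathcal V$, and the later $X_q$ consist of nested commutators of earlier $A$'s with $H_0$ and $\mathcal V$. Let $\mathcal E_q$ be the diagonal part of $X_q$. For off-diagonal $m$ we have $[H_0,m]=\omega_mm$, with $|\omega_m|\ge\delta$ by (\ref{gap}). Take $A_q=\sum_m(X_q)_m\,m/\omega_m$. Induction gives $\|A_q\|_*,\|\mathcal E_q\|_*\le\delta^{-C}$, and Taylor's theorem in $J_z$ bounds the remainder.
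\end{proof}

By Lemma~\ref{weak}, each marked bath mode corresponds to an eigenmode of the box, centered at its label.

\begin{lemma}\label{xxzD}
It is likely that, for all fixed occupations of the unmarked eigenmodes of the box, $\mathcal E$ satisfies (\ref{nonres}) with $g=J_z$.
\end{lemma}

\begin{proof}
Put $\tau=\nu-\nu'$ and $\tau'=\zeta-\zeta'$. By Wick's theorem, the first-order part of $D$ is
\[
D_1=4J_z\sum_iu_i\sum_{k,l}\tau_k\tau_l'\,w_{kl}(i)^2,\qquad
w_{kl}(i)=\psi_k(i)\psi_l(i+1)-\psi_k(i+1)\psi_l(i).
\]
The eigenmodes do not depend on $u_0$. So $|D_1|\ge J_z\delta\,|\sum\tau_k\tau'_lw_{kl}(0)^2|$ is likely, for all $\tau,\tau'$. Lemma~\ref{weak} and (\ref{G}) give
\[
w_{kl}(0)=\sqrt{r_kr_l}\,[B_{kl}+O(\delta^{16})],\qquad
B_{kl}=\frac{f_1(\lambda_k)f_0(\lambda_l)-J_0^2}{(f_0f_1-J_0^2)(\lambda_k)\,(f_0f_1-J_0^2)(\lambda_l)} .
\]
By Lemma~\ref{slab} applied to $J_0$, the numerator is likely at least $\delta$ in modulus. Hence $|B_{kl}|\ge c\delta^5$ and $w_{kl}(0)^2=r_kr_lB_{kl}^2[1+O(\delta^{11})]$.

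The $B_{kl}$ do not involve the weak $r$'s. Apply (\ref{linear}) to the sum over $l$ for each $k$, and then to the sum over $k$. This yields
\[
|D_1|\ge\tfrac12J_z\delta^3\max_{k,l}|\tau_k\tau'_l|\,r_kr_lB_{kl}^2\ge J_z\delta^{16}\eta^{-2(a+b)} .
\]
A higher-order monomial contributes to $D$ only if it contains a changed mode on each side. Its diameter is then at least $a+b-1$. By Lemma~\ref{nf}, these contributions total at most $J_z^2\delta^{-C}\eta^{-2(a+b)}$, which is negligible in comparison.
\end{proof}

\subsection{Entanglement growth rate}

\begin{proof}[Proof of Theorem~\ref{t1}]
{\it Reduction to the box.} Put $x=\xi\ln t$ and $N=\min(\ell,\lceil10x\rceil)$, so that $n\le N\le11n$. If $N<\ell$, apply Lemma~\ref{trunc} with $\vartheta$ the largest end-to-end value of $Q$, over both halves and all $\mu$. By Lemma~\ref{loc}, $\E\vartheta\le\eta^{-0.9N}$. So $\vartheta\le\eta^{-0.7N}$, except with probability $\eta^{-0.2N}\le1/t$. Since $t^2\le\eta^{0.4N}$ and $S,S_N\le Ct$, we obtain $\E|S-S_N|\le C$. We work in the box from now on.

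We use the Holevo information $\chi=S(\sum p_j\rho_j)-\sum p_jS(\rho_j)$ of an ensemble. It lies between 0 and the Shannon entropy of $p$, and quantum channels cannot increase it~\cite{nc}. If one side of a pure state is measured, then
\begin{equation}\label{holevo}
S=\chi+\text{(mean entanglement after the measurement)},
\end{equation}
where $\chi$ refers to the conditional states of the other side.

{\it Lower bound.} Apply (\ref{holevo}) to a measurement of the left static spins, and then to one of the right static spins. The two outcomes are independent. By monotonicity of $\chi$,
\[
S\ge\langle\chi_R\rangle+\langle\chi_L\rangle .
\]
Here $\chi_R$ is the information that the right $\sigma$ spins hold about the left static spins $\mu$, at fixed right static spins. The brackets average over the latter, and $\chi_L$ is the mirror image.

Start the Jordan--Wigner string at the right end, so that the marked right modes form a subsystem of the right spins. By Lemma~\ref{weak}, their annihilation operators evolve by the phases $e^{-itE_l(\mu)}$, up to $O(\delta^{19})$ at all times. Their algebra is spanned by at most $4^N$ monomials. Their state is therefore within $C^N\delta^{19}$, in trace norm, of the marginal of a pure state $\Omega_\mu$. This $\Omega_\mu$ is the initial state of the right $\sigma$ spins, evolved with the energy $\mathcal E(\mu,\zeta)$ of Lemma~\ref{combD}.

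Discarding the unmarked modes lowers $\chi$ by at most twice their number. Thus
\[
\chi_R\ge S\Big(\sum_\mu p(\mu)|\Omega_\mu\rangle\langle\Omega_\mu|\Big)-\theta'N .
\]
The entropy on the right is the entanglement of $\sum_\mu\sqrt{p(\mu)}\,|\mu\rangle|\Omega_\mu\rangle$. Regard all left static spins as marked, restrict to typical $\mu$, and apply Lemma~\ref{typ} on the right. By Lemma~\ref{combD}, this vector is within $o(1)$ of a sum of dephasing terms, one for each occupation of the unmarked modes.

Lemma~\ref{deph} gives $\chi_R\ge sn-\theta'N$, except with probability $\theta'$ over the disorder and the window. The same holds for $\chi_L$. Since $\chi\ge0$ and the law of $S_N$ is nearly constant over the window, $\E(2sn-S)_+\le\theta'N$ at time $t$ itself.

{\it Upper bound.} Measure the static spins of depth at most $M=\lceil x+4\theta N\rceil$ in the box. The outcomes have entropy at most $2sn+\theta'N$. By (\ref{holevo}), it remains to bound the entanglement after this measurement.

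Let $U=e^{-itT}$, and let $U'=e^{-itT'}$ differ from it only in the unmeasured right static spins. For $i\le0$, Duhamel's formula and (\ref{Q}) give
\[
\|(U-U')e_i\|^2\le2\int_0^t|\langle e^{-it'T'}e_i,(T-T')e^{-it'T}e_i\rangle|\,dt'\le Ct\,\delta^{-2}\eta^{-2M}\le C\delta^6 .
\]
Up to $o(1)$ in trace norm, the left diagonal block of $U$ is therefore a contraction $U_L$ that does not depend on the unmeasured right static spins. Define $U_R$ likewise. Each off-diagonal block has trace norm at most $\sum_{i\le0<j}Q(i,j)$, whose mean is at most $C\kappa$.

For contractions, $\|\Gamma(U)-\Gamma(U')\|\le\|U-U'\|_1$. This follows by linear interpolation, because the derivative of $\Gamma(U)$ in the direction $|f\rangle\langle f'|$ is $c^\dagger(f)\Gamma(U)c(f')$. Replacing $\Gamma(U)$ by $\Gamma(U_L)\otimes\Gamma(U_R)$ turns the measured state into a product vector. The squared distance $d^2$ between the two has mean at most $C\kappa+o(1)$. The largest Schmidt weight is at least $1-d^2$, so the remaining entanglement is at most $1+2Nd^2$.

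Hence $\E(S-2sn)_+\le\theta'N$. Choosing $\theta$ small proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
{\it Reduction to the box.} Use the parameters (\ref{choice}), and apply Lemma~\ref{nf} to the right half. We approximate $c_1(t')$ in three steps. Keep only the modes centered at sites $\le R$ in $c_1$. Drop monomials of diameter greater than $R$ from $A$ and $\mathcal E$. Expand each conjugation by $e^{\pm A}$ through order $P$ in $A$.

Each commutator extends the range of centers by at most $R$. So does the whole evolution under $\mathcal E$, because its terms commute. The result is an odd operator on modes centered at sites $\le(2P+2)R$. It anticommutes with the parts of $c_N$ and $c_N^\dagger$ centered beyond $N-R$. Collecting the errors,
\[
\vartheta\le\delta^{-C}(1+t)(\eta^{-R}+J_z^{P+1})\le\delta^{-C}J_z^{3p}.
\]
The left half is treated in the same way. Thus $16^{3N}t^2\vartheta\le\delta^{-C}J_z^p\to0$, and Lemma~\ref{trunc} applies.

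{\it Form of the state.} In the box $\|A\|=o(1)$, so $\Psi(t)=e^{-it\mathcal E}\Psi(0)+o(1)$ throughout the window. Rotate the marked $\psi_l$ onto the $\varphi_l$, one at a time. The resulting one-body unitary is within $C^N\delta^{19}$ of the identity in trace norm, so its second quantization is $1+o(1)$. It carries the other eigenmodes to a basis of the span of the unmarked modes. Let $y$ be the change of basis within that span. With $\alpha,\beta$ from Lemma~\ref{typ},
\begin{equation}\label{form}
\Psi(t)=\Gamma(y)\,e^{-it\mathcal E}\,\Gamma(y)^\dagger(\alpha\otimes\beta)+o(1),
\end{equation}
where $\mathcal E$ is now diagonal in the occupations of the labeled modes of the two halves.

Order the modes of each half so that the unmarked ones are next to the cut. Then $\Gamma(y)$ acts on at most $52\theta N$ qubits. Inserting three complete sets of states for these qubits writes (\ref{form}) as a sum of $2^{\theta'N}$ terms. By Lemma~\ref{xxzD}, each is a dephasing term.

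{\it Lower bound.} Put $x=\xi\ln(J_zt)\le N/2$. Lemma~\ref{deph} gives $S\ge sx-\theta'N$, except with probability $\theta'$ over the disorder and the window. The same then holds at time $t$ itself.

{\it Upper bound.} Let $b=\lceil x+C\theta N\rceil$, with $C$ as in Lemma~\ref{nf}. Dropping the monomials of diameter at least $b$ changes $t\mathcal E$ by $O(tJ_z\delta^{-C}\eta^{-2b})=o(1)$. After this, each term couples the two halves only through the marked left labels $\le b$. By Lemma~\ref{typ}(b), we may restrict $\alpha$ in (\ref{form}) to $2^{sb+\theta'N}$ values of these labels. So $\Psi(t)$ is within $o(1)$ of a vector of Schmidt rank at most $2^{sx+\theta'N}$, and $S\le sx+\theta'N$ by Fannes' inequality.

Since $N\le C\xi\ln(1/J_z)$, choosing $\theta$ small proves the theorem.
\end{proof}

\section{Conclusions}

We have derived the law $S\simeq\xi s_\infty\ln t$, times the number of spins per site, from two nearest-neighbor Hamiltonians. At strong disorder the length is $\xi=1/(2\ln\eta)$, the entropy per spin is that of the initial $z$ polarization, and the constant of proportionality is one. The main step is that the tail weights of the orbitals have enough joint randomness to prevent cancellations in all the relevant energy differences at once.

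The results have three limits. At fixed $\eta$ the prefactor is determined only to within $\epsilon$, so for $v=1$, where $s=0$, we obtain only an upper bound. The proof needs some randomness in the bonds. In the XXZ chain, the disorder threshold depends on $p$, and the limit $t\to\infty$ at fixed $J_z$ is not reached. Extending the lower bound (\ref{nonres}) to the nonperturbative l-bits of Refs.~\cite{imbrie,borgnia} remains open.

\end{document}
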